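# Large trees in sparse random subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_p$ be the graph obtained by keeping each edge of a graph $G$ independently with probability $p$. The robust form of the Erdős–Sós problem asks how small $p$ can be if $G$ has average degree $d$ and $G_p$ is to contain a given tree on almost $d$ vertices. We determine the answer up to a constant factor. For every $\eta>0$ there is $K$ such that, for every tree $T$ with at most $(1-\eta)d$ vertices and maximum degree at most $\Delta$, the graph $G_p$ contains $T$ with high probability whenever
$$p\ge \frac{K\Delta}{d}.$$
The constant $K$ depends neither on $\Delta$ nor on the order of $G$. In particular, this answers a question of Mirabi. The proof uses a pruning and regrowing of subtrees resembling one that Han and Yang introduced for expanders.

## 1. Introduction

For a graph $G$ and $p\in[0,1]$, the *random subgraph* $G_p$ keeps each edge of $G$ independently with probability $p$. Many extremal theorems are *robust*: the structure that they guarantee in $G$ survives, almost in full, in a very sparse $G_p$. In this paper the structure is a tree.

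The first host to be understood was the complete graph. Ajtai, Komlós and Szemerédi [1] found almost spanning paths in $G(n,K/n)$, and Fernandez de la Vega [7] found prescribed bounded degree trees of linear order. Alon, Krivelevich and Sudakov then reached almost spanning trees, with a constant later improved by Balogh, Csaba, Pei and Samotij.

**Theorem 1.1** ([2, 4]). *For all $\Delta$ and $\eta>0$ there is $K$ such that, with high probability, $G(n,K/n)$ contains every tree with at most $(1-\eta)n$ vertices and maximum degree at most $\Delta$.*

### 1.1. Trees in random subgraphs

Now let $G$ be arbitrary. If its *minimum* degree is $d$ and $pd\to\infty$, then $G_p$ typically has a cycle of length $(1-o(1))d$, by Krivelevich, Lee and Sudakov [12] (see also Riordan [14]). An assumption on the *average* degree is harder to use. For cycles, and hence paths, the corresponding result is due to Christoph, Müyesser and Wigderson [5].

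For trees, the case $p=1$ is the Erdős–Sós conjecture, which asserts that average degree more than $k-2$ forces every $k$-vertex tree. Davoodi, Piguet, Řada and Sanhueza-Matamala [6] proved it asymptotically in dense hosts, and Araújo, Moreira and Pavez-Signé [3] proved an analogue for bounded degree trees in subgraphs of $G(n,p)$. To our knowledge, the conjecture itself was settled in 2026 by a short AI-generated argument that counts vertex orderings. Applied to $G_p$, however, it only gives trees on about $pd$ vertices. We consider the following problem (see [13, 15]).

**Question 1.2.** *Given $\eta>0$, is there $K=K(\eta)$ with the following property? If $G$ has average degree at least $d$, the tree $T$ has at most $(1-\eta)d$ vertices and maximum degree at most $\Delta$, and $p\ge K\Delta/d$, then $G_p$ contains $T$ with probability tending to one.*

The closest earlier work is that of Mirabi [13], who treated fixed $\Delta$ in hosts with $O(d)$ vertices. He asked [13, Question 4.3] for the linear dependence on $\Delta$ in such hosts. Our main result answers Question 1.2 for all hosts.

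**Theorem 1.3.** *For every $\eta\in(0,1)$ there is $K$ such that the following holds for all integers $\Delta\ge2$. Let $G$ be an $n$-vertex graph with average degree at least $d>0$, and let $T$ be a tree with at most $(1-\eta)d$ vertices and maximum degree at most $\Delta$. If $K\Delta/d\le p\le1$, then*
$$\mathbb P(T\not\subseteq G_p)\le \frac{K}{\max\{d,\log n\}}.$$

The graph $K_{d+1}$ shows that the order of $T$ is asymptotically best possible. It also shows that the bound on $p$ has the right order. Indeed, let $2\le\Delta\le d/10$, and let $T$ be a caterpillar with $\lceil d/(4\Delta)\rceil$ internal vertices, all of degree $\Delta$. Then $|T|\le d/2$. For $p=\Delta/(100d)$, the expected number of vertices of degree at least $\Delta$ in $(K_{d+1})_p$ is at most $(d+1)(e/100)^\Delta$. So $T$ appears with probability at most $5\Delta(e/100)^\Delta<1/100$.

### 1.2. Small and large hosts

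Call a graph a *$d$-host* if it has average degree at least $d$ and minimum degree at least $d/4$. We prove two results, according to the order of the host. In both, $\Delta\ge 2$, and $T$ is a tree with at most $(1-\eta)d$ vertices and maximum degree at most $\Delta$.

**Theorem 1.4.** *For every $\eta\in(0,1)$ there are $c>0$ and $K$ such that, if $G$ is a $d$-host on $n\le e^{cd}$ vertices and $K\Delta/d\le p\le 1$, then $\mathbb P(T\not\subseteq G_p)\le K/d$.*

**Theorem 1.5.** *For all $\eta\in(0,1)$ and $c>0$ there is $K$ such that, if $G$ is a $d$-host on $n\ge e^{cd}$ vertices and $K\Delta/d\le p\le 1$, then $\mathbb P(T\not\subseteq G_p)\le e^{-\sqrt n}$.*

They imply Theorem 1.3 through the following observation, which is proved in Appendix A.

**Proposition 1.6.** *Every $n$-vertex graph with average degree at least $d\ge2$ contains a $d$-host on at least $\sqrt n$ vertices.*

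*Proof of Theorem 1.3.* Take $c$ from Theorem 1.4 and a $d$-host in $G$ on $n'\ge\sqrt n$ vertices. If $n'\le e^{cd}$, then $\max\{d,\log n\}\le(1+2c)d$ and Theorem 1.4 applies. Otherwise Theorem 1.5 bounds the probability by $e^{-\sqrt{n'}}\le 2/n'$, and $n'\ge\max\{d,\log n\}$. ∎

### 1.3. Further implications

Theorem 1.3 concerns one prescribed tree. There are at most $4^d$ trees with at most $d$ vertices, so for large hosts Proposition 1.6, Theorem 1.5 and a union bound give all trees at once.

**Corollary 1.7.** *For all $\eta\in(0,1)$ and $c>0$ there is $K$ such that the following holds. Let $G$ have $n\ge e^{cd}$ vertices and average degree at least $d$, and let $\Delta\ge2$ and $K\Delta/d\le p\le1$. Then, with probability tending to one as $n\to\infty$, $G_p$ contains every tree with at most $(1-\eta)d$ vertices and maximum degree at most $\Delta$.*

We do not prove simultaneous containment for smaller hosts.

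### 1.4. Technical contribution

Han and Yang [9] repair an embedding by *reconstruction*. They locate the few vertices whose images are unsuitable, prune the tree around them, and regrow the pruned parts from a *tree array* of spare subtrees. We borrow their terminology for a similar repair of vertices that percolation leaves with too few edges. In [9] the pruning has a fixed height and is done once. Here it is done throughout the embedding, to a random height, and it wastes only a small fraction of $d$ (Lemma 3.5). This is what avoids a logarithmic factor in $p$. Backtracking in random graphs goes back at least to [1].

We also borrow from the ordering proof of the Erdős–Sós conjecture mentioned above. We recall that argument from memory and cannot supply a reference, so we prove everything that we need. The two injections in the proof of Lemma 5.1 belong to that argument and are not new. It also suggested the recursion in Lemma 3.3. The new point in that lemma is that every vertex keeps linearly many choices at almost no cost. We prove this with a subadditive energy, modelled on the energy functions for threshold networks in [8].

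### 1.5. Basic notation

We write $V=V(G)$, and $N(v)$, $\deg(v)$ and $e(G)$ for neighbourhoods, degrees and the number of edges. The tree $T$ has $k$ vertices and a root $r$. The parent of $t\ne r$ is $t^-$. In a rooted forest, every vertex counts as its own descendant. For a vector $w$ on $V$ let $w(S)=\sum_{u\in S}w(u)$, and for a real $z$ let $z_+=\max\{z,0\}$.

Since $K\Delta/d\le p\le1$ implies $d\ge K$, we may always assume that $d$ is large in terms of the other constants.

## 2. Outline of the proofs

Give the vertices of $G$ independent uniform labels in $(0,1)$, and embed $T$ one vertex at a time using increasing labels. At each step we name a set of admissible neighbours of the parent's image and take the one whose label comes next. The map is automatically injective, and the only danger is that the labels run out. A step with $a$ admissible neighbours advances the label by about $1/a$. The average of $1/\deg(v)$ over the ends $v$ of all edges is at most $1/d$, which suggests that there is room for almost $d$ steps.

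For Theorem 1.4 we choose the admissible sets in advance, so that each has size $\Omega(d)$ and the total advance stays below $1$. As $n\le e^{cd}$, a union bound shows that the labels are evenly spread on all these sets. After percolation, a vertex has a small but constant probability of keeping too few admissible edges. So linearly many steps can fail, and we repair them by pruning and regrowing.

For Theorem 1.5 the union bound is not available. We admit all neighbours instead, and follow a depth-first order. This process has an exact stationarity property, and it produces a well-spread random copy of $T$. The host is now so large that Janson's inequality finishes the proof without any repairs.

## 3. Preliminaries

### 3.1. Probabilistic inequalities

The following bounds are standard (see [11, Chapter 2]).

**Lemma 3.1.**

1. *If $X$ is a sum of independent variables $X_i\in[0,a_i]$, then $\mathbb P(X\le \mathbb EX-\lambda)\le\exp(-2\lambda^2/\sum a_i^2)$ for all $\lambda>0$.*
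2. *If $X$ is hypergeometric, then $\mathbb P(X\le \mathbb EX/2)\le e^{-\mathbb EX/8}$.*

**Lemma 3.2** (Janson [10]). *Let $H_1,\dots,H_s$ be non-empty subsets of $E(G)$, let $a_1,\dots,a_s>0$, and let $I_i$ be the indicator that $H_i\subseteq E(G_p)$. Put $X=\sum a_iI_i$ and*
$$\Lambda=\sum_{(i,j):\,H_i\cap H_j\neq\emptyset}a_ia_j\,\mathbb E[I_iI_j],$$
*where the terms with $i=j$ are included. Then $\mathbb P(X=0)\le\exp(-(\mathbb EX)^2/\Lambda)$.*

For integer weights this is the usual inequality with $H_i$ repeated $a_i$ times. The general case follows by scaling and continuity.

### 3.2. Weighting the neighbourhoods

The admissible sets will be the supports of the vectors in the next lemma, which is proved in Section 6.

**Lemma 3.3.** *Let $0<\rho\le1/2$ and $m=\rho d/8$. Let $G$ be an $n$-vertex $d$-host and $T$ a rooted $k$-vertex tree. Then there are a function $f:V\to[0,\infty)$ and, for each $t\ne r$ and $v\in V$, a probability vector $w_{t,v}$ on $N(v)$ with all entries at most $1/m$, such that the following hold.*

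**(A1)** $\sum_v\deg(v)f(v)\le(1+\rho)kn$.

**(A2)** *Let $T'$ be a subtree of $T$ containing $r$, and let $\phi:V(T')\to V$ satisfy $w_{t,\phi(t^-)}(\phi(t))>0$ for all $t\in V(T')\setminus\{r\}$. Then*
$$\sum_{t\in V(T')\setminus\{r\}}w_{t,\phi(t^-)}(\phi(t))\le f(\phi(r)).$$

### 3.3. Pruning and regrowing

We describe the reconstruction first without any host graph.

**Definition 3.4** (Tree array). Let $T$ be a rooted tree with maximum degree at most $\Delta$. The *$(T,N,\beta)$-tree array* is a rooted forest whose vertices, called *nodes*, each lie over a vertex of $T$.

- There are $N$ root nodes, all lying over $r$.
- A node over $t$ has exactly two children over each child of $t$.
- Each node owns $4\Delta$ coins. All coins are independent, and each shows tails with probability $\beta$.

The *search* on the array runs as follows. Initially all nodes are unplaced. A node becomes *live* when it is *placed*, and it may later be *discarded*. A vertex $t$ of $T$ is *missing* if no live node lies over it, and either $t=r$ or some live node lies over $t^-$. Each round takes a missing vertex $t$ of least depth, with ties broken by a fixed rule.

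**(B1)** If $t=r$, place a new root node.

**(B2)** Otherwise let $y$ be the live node over $t^-$. If $y$ has an unplaced child over $t$, toss unused coins of $y$ until heads appears, and then place one such child.

**(B3)** If $y$ has no unplaced child over $t$, or its coins run out before heads appears, then $y$ *fails* and all its live descendants are discarded.

At every moment the live nodes, if there are any, lie bijectively over a subtree of $T$ containing $r$. The search *finishes* if no vertex is missing, and then the live nodes form a copy of $T$. We stop it in any case after $N$ placements.

**Lemma 3.5.** *Let $\Delta\ge2$, $0<\theta<1$, $\beta=2^{-15}\theta$ and $|T|<(1-\theta)N$. With probability at least $1-1/N$, the search finishes and discards at most $\theta N$ nodes.*

The proof is in Section 4.2.

## 4. Proof of Theorem 1.4

Throughout this section,
$$\rho=\frac\eta4,\quad m=\frac{\eta d}{32},\quad b=\frac{\eta m}{10},\quad \varepsilon=\frac{\eta^2}{100},\quad\theta=\frac{\eta^2}{400},\quad\beta=2^{-15}\theta,\quad c=\frac{\varepsilon^2\eta}{128},$$
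and $N=\lfloor d\rfloor$. We take $K$ sufficiently large in terms of $\eta$. Note that $k<(1-\theta)N$.

### 4.1. The embedding

**Phase 0. Choose the weights.** Apply Lemma 3.3. By (A1),
$$\sum_v\deg(v)f(v)\le\left(1+\tfrac\eta4\right)(1-\eta)dn\le\left(1-\tfrac{3\eta}4\right)\sum_v\deg(v).$$
Let $R=\{v:f(v)\le1-\eta/2\}$. Markov's inequality gives $\sum_{v\in R}\deg(v)\ge\eta dn/4$, so $|R|\ge\eta d/4\ge m$.

Let $w_r$ be the uniform probability vector on $R$. Let $\mathcal W$ consist of $w_r$ and all the $w_{t,v}$. Then $|\mathcal W|\le dn$, and every entry of every vector in $\mathcal W$ is at most $1/m$.

**Phase 1. Label $V(G)$.** Give the vertices independent uniform labels in $(0,1)$, and let $S(s)$ be the set of vertices with label greater than $s$. Call the labelling *balanced* if
$$w(S(s))\ge1-s-\varepsilon\qquad\text{for all }w\in\mathcal W\text{ and }s\in[0,1].$$
By monotonicity, it suffices to check this with $\varepsilon/2$ in place of $\varepsilon$ when $s$ is a multiple of $\varepsilon/2$. Since $\sum_uw(u)^2\le1/m$, Lemma 3.1 shows that each such inequality fails with probability at most $e^{-\varepsilon^2m/2}=e^{-2cd}$. As $n\le e^{cd}$, the labelling is balanced with probability at least $1-1/d$.

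**Phase 2. Map the search into $G$.** Run the search on the $(T,N,\beta)$-tree array, with coins independent of the labels. We assign an image $\phi(z)\in V$ to each placed node $z$, and we keep a *time* $s$, initially $0$.

Consider the start of a round with missing vertex $t$. Put $w=w_r$ if $t=r$. Otherwise put $w=w_{t,\phi(y)}$, where $y$ is the live node over $t^-$. Let
$$B=\{u\in S(s):w(u)>0\}.$$
We *abort* if $s>1-\eta/8$ or $w(B)<1-s-\varepsilon$. If we do not abort, then $w(B)\ge\eta/10$ and so
$$|B|\ge m\,w(B)\ge b.\tag{4.1}$$
If the round places a node $z$, let $\phi(z)$ be the vertex of $B$ with the least label, and advance $s$ to that label.

The labels of successive images increase, so $\phi$ is injective on all placed nodes, including the discarded ones. The *history* consists of the coins tossed so far and the labels up to time $s$. Given the history, the labels in $S(s)$ are independent and uniform in $(s,1)$.

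**Claim 4.1.** *With probability $1-O_\eta(1/d)$, the search finishes and we never abort.*

*Proof.* Condition on all coins. This fixes the sequence of rounds. For the $i$th placement, let $a_i$ be the increase in $s$ and let $g_i=w(\phi(z))$ be the weight of the chosen vertex. Set $a_i=g_i=0$ if this placement is not carried out. Given the past, for a placement that is carried out,
$$\mathbb Ea_i=\frac{1-s}{|B|+1},\qquad \mathbb Eg_i=\frac{w(B)}{|B|}\ge\frac{1-s-\varepsilon}{|B|}.$$
Put $\kappa=1+\eta/10$. Since $1-s\ge\eta/8$, we have $(1-s)/(1-s-\varepsilon)\le\kappa$. Thus $D_i=a_i-\kappa g_i$ has non-positive conditional mean. By (4.1), its conditional second moment is at most $2/b^2+\kappa^2/m^2\le4/b^2$. Chebyshev's inequality, applied to the martingale part of $\sum_{i\le N} D_i$, gives
$$\mathbb P\Big(\sum_{i\le N}D_i>\frac\eta{10}\Big)\le\frac{400N}{\eta^2b^2}=O_\eta(1/d).$$

So with probability $1-O_\eta(1/d)$ the labelling is balanced, the conclusion of Lemma 3.5 holds, and $\sum D_i\le\eta/10$. Suppose that all three hold and that we nevertheless abort.

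At that moment every placed node is live or discarded. The live root, if there is one, is mapped into $R$. So by (A2) the live non-root nodes contribute at most $1-\eta/2$ to $\sum g_i$. There are at most $\theta d+1$ other placed nodes, and each contributes at most $1/m$. Hence
$$\sum_ig_i\le1-\frac\eta2+\frac{\theta d+1}{m}\le1-\frac{2\eta}5,$$
and therefore
$$s=\sum_ia_i\le\kappa\Big(1-\frac{2\eta}5\Big)+\frac\eta{10}\le1-\frac\eta5.$$
Also $w(B)=w(S(s))\ge1-s-\varepsilon$, because the labelling is balanced. Neither reason for aborting applies, a contradiction. ∎

**Phase 3. Realise the coins by percolation.** Let $q=p/(8\Delta)$. Take independent Bernoulli$(q)$ variables $\xi(j,v,u)$, one for each $j\in\{1,\dots,4\Delta\}$ and each ordered pair $(v,u)$ with $vu\in E(G)$. Let $H$ consist of the edges of $G$ for which at least one of their $8\Delta$ variables equals $1$. Edges lie in $H$ independently, with probability at most $p$, so we may assume that $H\subseteq G_p$. For large $K$,
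$$(1-q)^b\le e^{-K\eta^2/2560}\le\beta.\tag{4.2}$$

Suppose that in Phase 2 a node $y$ with $\phi(y)=v$ tosses its $j$th coin, and that the current set is $B\subseteq N(v)$. Given the history, the outcome is tails with probability $\beta$. For each $u\in B$, it is heads with new image $u$ with probability $(1-\beta)/|B|$.

We can generate this outcome from the variables $\xi(j,v,u)$, $u\in B$, as follows.

- If all of them are $0$, declare tails.
- Otherwise declare heads with probability $(1-\beta)/(1-(1-q)^{|B|})$, and tails with the remaining probability. This ratio is at most $1$ by (4.1) and (4.2).
- On heads, choose the new image uniformly among the $u\in B$ with $\xi(j,v,u)=1$. Then sample the new time, and the labels up to it, from their conditional distribution given this image.

Root nodes are placed as before. Since $\phi$ is injective and each coin is tossed at most once, no variable $\xi(j,v,u)$ is examined twice. By symmetry among the vertices of $B$, the history has exactly the same distribution as in Phase 2.

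Now every placed non-root node is joined to its parent by an edge of $H$. By Claim 4.1, with probability $1-O_\eta(1/d)$ the live nodes end up as a copy of $T$ in $H$. This proves Theorem 1.4. ∎

### 4.2. Tree array

*Proof of Lemma 3.5.* Call a node *bad* if more than $2\Delta$ of its coins show tails. Nodes are bad independently, each with probability at most $2^{4\Delta}\beta^{2\Delta}=(4\beta)^{2\Delta}$.

A node has at most $2\Delta$ children, so only a bad node can run out of coins. If a node that is not bad fails, then both of its children over some vertex have been placed and are no longer live. They were discarded while their parent was live, so both of them failed.

A *patch* is a non-empty connected set of nodes, and its *top* is its node of least depth. A patch is *spoilt* if at least half of its nodes are bad. Put $h(A)=(2\Delta)^{|A|+1}$.

**Claim 4.2.** *If $x$ fails, then there is a spoilt patch $A$ with top $x$ such that at most $h(A)$ descendants of $x$ are ever placed.*

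*Proof.* Let $A$ be the maximal patch with top $x$ that consists of failed nodes. Each node of $A$ that is not bad has at least two children in $A$. In a rooted tree, fewer than half of the vertices have two or more children. So $A$ is spoilt.

Let $z$ be a deepest placed descendant of $x$, lying $\ell$ levels below $x$. At most $(2\Delta)^{\ell+1}$ descendants of $x$ are placed, so it suffices to show that $|A|\ge \ell$. We may assume that $\ell\ge2$.

Consider the moment when $z$ is placed. No vertex of depth less than that of $z$ is then missing. Suppose that a node $y$ is live at this moment, lies at least two levels above $z$, and fails later. At this moment $y$ has a live child over every child of its vertex in $T$. For $y$ to fail, one of those vertices must become missing while $y$ is live. So one of these live children fails later as well.

Starting from $y=x$ and repeating this argument, we obtain a descending chain of $\ell$ failed nodes. All of them lie in $A$. ∎

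Write $J_A$ for the indicator that $A$ is spoilt, $P_A=\mathbb EJ_A$, and $I_x$ for the indicator that $x$ is placed. Every discarded node is a descendant of a failed node. By Claim 4.2, the number of discarded nodes is at most
$$W=\sum_Ah(A)\,I_{\mathrm{top}(A)}\,J_A.$$

There are at most $(2e\Delta)^a$ patches of size $a$ with a given top, and each has $P_A\le2^a(4\beta)^{\Delta a}$. We use $a\le 2^a$ and $h(A)\le(2\Delta)^{2a}$, and also $64\Delta^3\le32^\Delta$ for $\Delta\ge2$. For every node $x$ this gives
$$\sum_{A:\,\mathrm{top}(A)=x}|A|\,h(A)\sqrt{P_A}\le\sum_{a\ge1}\big(64\Delta^3(4\beta)^{\Delta/2}\big)^a\le\sum_{a\ge1}\big(64\sqrt\beta\,\big)^{\Delta a}\le\frac\theta4.\tag{4.3}$$
Let $U_A=h(A)I_{\mathrm{top}(A)}(J_A-P_A)$. At most $N$ nodes are placed, so (4.3) gives
$$W\le\frac{\theta N}4+\sum_AU_A.$$

We now bound the second moment of the last sum. The basic fact is that no coin of a descendant of $x$ is tossed before $x$ is placed. Let $A$ and $A'$ be patches with tops $x$ and $x'$.

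*Suppose that $A\cap A'=\emptyset$.* The event that both tops are placed, with $x$ first, does not depend on the coins in $A'$. Neither does $J_A$. So this event contributes $0$ to $\mathbb E[U_AU_{A'}]$, and the same holds for the opposite order. Hence $\mathbb E[U_AU_{A'}]=0$.

*Suppose that $A\cap A'\neq\emptyset$.* Then one top lies in the other patch, say $x'\in A$. Now $I_x$ is independent of $(J_A,J_{A'})$, so the Cauchy–Schwarz inequality gives
$$|\mathbb E[U_AU_{A'}]|\le \mathbb E[I_x]\,h(A)h(A')\sqrt{P_AP_{A'}}.$$

Sum this over $A'$, then $x'\in A$, then $A$, and then $x$, using (4.3) twice. We obtain
$$\mathbb E\Big(\sum_AU_A\Big)^2\le2N(\theta/4)^2.$$
Hence $\sum U_A\le\theta N/2$, and so $W\le\theta N$, with probability at least $1-1/N$. In that case at most $|T|+\theta N<N$ nodes are placed. The search is therefore not stopped early, and it finishes. ∎

## 5. Proof of Theorem 1.5

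We may assume that $k\ge2$. The main step is to construct a well-spread random copy of $T$.

**Lemma 5.1.** *Let $\eta\in(0,1)$, let $d$ be sufficiently large, and let $G$ be a $d$-host. If $2\le k\le(1-\eta)d$, then there is a random process that chooses edges $e_2,\dots,e_k$ of $G$ in turn, possibly halting early, with the following properties.*

**(C1)** *With probability at least $\eta/2$ it does not halt early, and whenever it does not, the edges form a copy of $T$.*

**(C2)** *For all $i$ and $e\in E(G)$, the probability that $e_i$ is chosen and equals $e$ is at most $1/e(G)$.*

**(C3)** *Given the history, each chosen edge is uniform on a set of at least $\eta d/80$ edges with a common end.*

### 5.1. Many copies of $T$: proof of Lemma 5.1

A *state* is a triple $(a,v,S)$ with $av\in E(G)$ and $S\subseteq V\setminus\{a,v\}$. We call $S$ the *pool*. Define a probability distribution on states by
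$$\nu(a,v,S)=\frac{|S|!\,(n-2-|S|)!}{2e(G)\,(n-1)!}.$$
It is symmetric in $a$ and $v$. It can be sampled, together with a uniform ordering of $S$, in either of two ways.

1. Choose the ordered edge $(a,v)$, an ordering of $V\setminus\{a,v\}$, and one of the $n-1$ places to cut that ordering, all uniformly. Let $S$ be the part after the cut.
2. Choose uniformly a triple consisting of a vertex $v$, an ordering of $V\setminus\{v\}$, and a *marked* neighbour $a$ of $v$. Let $S$ be the part after $a$.

List $V(T)$ in depth-first preorder as $t_1=r,t_2,\dots,t_k$. Sample $(a,v,S)$ from $\nu$, order $S$ uniformly, and put $\phi(r)=v$. We regard $a$ as the image of a dummy parent of $r$.

In step $i\ge2$, let $\phi(t_i)$ be the first vertex of the pool that is adjacent to $\phi(t_i^-)$. Delete it, and all vertices before it, from the pool, and let $e_i=\phi(t_i^-)\phi(t_i)$. If there is no such vertex, stop. The map $\phi$ is injective. Given the history, which includes the pool as a set, the ordering of the pool is always uniform.

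Write $t=t_i^-$. The *entry state* of step $i$ is $(\phi(t^-),\phi(t),S)$, where $S$ is the pool before the step. The *exit state* is $(\phi(t),\phi(t_i),S')$, where $S'$ is the pool after it. The initial state counts as the exit state of step $1$.

**Claim 5.2.** *For every step and every state $\sigma$, the probability that the step has entry state $\sigma$ is at most $\nu(\sigma)$. The same holds for the exit state.*

*Proof.* We use induction on $i$. Let $t_j=t_i^-$. Steps $j+1,\dots,i-1$ embed the full subtrees below the earlier children of $t_j$. Their course depends only on $v=\phi(t_j)$ and on the word that they delete from the front of the pool. For fixed $v$, call a word *complete* if these steps delete exactly that word when the pool begins with it. No complete word is a proper prefix of another.

Fix a state $(a,v,S)$. By induction, the exit state of step $j$ is dominated by $\nu$. By the first description of $\nu$, the probability that step $i$ has entry state $(a,v,S)$ is therefore at most
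$$\frac{\#\{\text{cut orderings }W_1\,|\,W_2W_3\text{ of }V\setminus\{a,v\}:\ W_2\text{ is complete and }W_3\text{ orders }S\}}{2e(G)(n-1)!}.$$
The map
$$W_1\,|\,W_2W_3\ \longmapsto\ W_2W_1\,|\,W_3$$
is injective, because $W_2$ is the only complete prefix of $W_2W_1$. Its values are cut orderings whose second part orders $S$. So the displayed ratio is at most $\nu(a,v,S)$.

For the exit state, use the second description. Step $i$ moves the mark from $a$ to the next neighbour $u$ of $v$ in the ordering, if there is one. This is an injective partial map on marked orderings. So $(u,v,S')$ is dominated by $\nu$, and by symmetry so is $(v,u,S')$. ∎

Now modify the process so that it halts before any step at which $\phi(t_i^-)$ has fewer than $\eta d/80$ neighbours in the pool. Then (C3) holds by construction, and (C2) follows from Claim 5.2 for exit states.

It remains to check (C1). Put $\delta=\eta/8$. If the process halts early, then one of the following occurs.

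- *The initial pool has fewer than $\delta n$ vertices.* Its size is uniform on $\{0,\dots,n-2\}$, so this has probability at most $2\delta$.

- *Some step takes the size of the pool from at least $\delta n$ to less than $\delta n$.* In the second description of $\nu$, each vertex $v$ and ordering admit at most one mark for which this happens. By Claim 5.2, a given step does so with probability at most $n!/(2e(G)(n-1)!)\le1/d$.

- *Some entry state $(a,v,S)$ has $|S|\ge\delta n$ and $|N(v)\cap S|<\delta d/10$.* Under $\nu$, given $a$, $v$ and $|S|\ge\delta n$, the variable $|N(v)\cap S|$ is hypergeometric with mean at least $\delta(d/4-1)\ge\delta d/5$. By Lemma 3.1 and Claim 5.2, a given step has such an entry state with probability at most $e^{-\delta d/40}$.

In total, the process halts early with probability at most
$$\frac\eta4+\frac kd+de^{-\delta d/40}\le1-\frac\eta2.$$
This proves Lemma 5.1. ∎

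### 5.2. Percolating the copies

Let $\pi(H)$ be the probability that the process of Lemma 5.1 produces the copy of $T$ with edge set $H$. We apply Lemma 3.2 to the sets $H$ with $\pi(H)>0$, with weights $\pi(H)p^{-(k-1)}$. Then $\mathbb EX\ge\eta/2$ by (C1), and
$$\Lambda=\sum_{H\cap H'\ne\emptyset}\pi(H)\pi(H')\,p^{-|H\cap H'|}.$$

Fix $H'$, and let $Z$ be the number of chosen edges that lie in $H'$. By (C2), a given step is the first to choose such an edge with probability at most $k/e(G)$. Since $H'$ has maximum degree at most $\Delta$, (C3) shows that each later step chooses such an edge with conditional probability at most $80\Delta/(\eta d)$. So each later step multiplies the expectation of $p^{-Z}$ by at most
$$1+\frac{80\Delta}{\eta dp}\le1+\frac{80}{\eta K}.$$
Using $k\le d$, $p^{-1}\le d$ and $e(G)\ge nd/2$, we get
$$\mathbb E\big[p^{-Z}\mathbf 1_{Z\ge1}\big]\le\frac{k^2}{p\,e(G)}\,e^{80d/(\eta K)}\le\frac{2d^2}{n}\,e^{80d/(\eta K)}.$$
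This holds for every $H'$, so it also bounds $\Lambda$.

Take $K\ge320/(\eta c)$, and large enough that $8d^2/\eta^2\le e^{cd/4}$ for all $d\ge K$. Since $n\ge e^{cd}$,
$$\frac{(\mathbb EX)^2}{\Lambda}\ge\frac{\eta^2n}{8d^2}\,e^{-80d/(\eta K)}\ge ne^{-cd/2}\ge\sqrt n.$$
Lemma 3.2 now gives Theorem 1.5. ∎

## 6. Weighting neighbourhoods along a tree

This section proves Lemma 3.3. For reals $y,z$ let
$$g(y,z)=\max\{y,z\}+\rho|y-z|.$$
For $f:V\to[0,\infty)$ define
$$\Phi(f)=\sum_{v\in V}\ \min_{z\ge0}\sum_{u\in N(v)}g(f(u),z).$$
We have $g(y,z)\ge y$ and $g(y+y',z+z')\le g(y,z)+g(y',z')$. Hence
$$\Phi(0)=0,\qquad\Phi(f)\ge\sum_u\deg(u)f(u),\qquad\Phi(f+f')\le\Phi(f)+\Phi(f').\tag{6.1}$$

**Lemma 6.1.** *For every $f:V\to[0,\infty)$ there are $f^+:V\to[0,\infty)$ and probability vectors $w_v$ on $N(v)$, for $v\in V$, with entries at most $1/m$, such that*

1. *$f^+(v)\ge f(u)+w_v(u)$ whenever $w_v(u)>0$;*
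2. *$\Phi(f^+)\le\Phi(f)+(1+\rho)n$.*

*Proof.* Fix $v$. The continuous function
$$y\mapsto\sum_{u\in N(v)}\min\{(y-f(u))_+,\,1/m\}$$
vanishes at $0$ and eventually equals $\deg(v)/m>1$. Choose $y>0$ at which it equals $1$, and put
$$w_v(u)=\min\{(y-f(u))_+,\,1/m\}.$$
At most $m$ neighbours $u$ of $v$ satisfy $f(u)\le y-1/m$, since each of them has weight $1/m$.

Consider the piecewise linear function
$$F_v(z)=\sum_{u\in N(v)}g(f(u),z)=\sum_{u\in N(v)}\Big(f(u)+(1+\rho)(z-f(u))_++\rho(f(u)-z)_+\Big).$$
For $z<y-1/m$ its slope is at most
$$(1+2\rho)m-\rho\deg(v)\le2m-\rho d/4=0.$$
So the minimum of $F_v$ on $[0,\infty)$ is attained at some $z^*\ge y-1/m$. Define $f^+(v)=\max\{y,z^*\}$. Property 1 holds because $f^+(v)\ge y$.

If $z^*\ge y$, then $f^+(v)$ minimises $F_v$. Otherwise $0<y-z^*\le1/m$, and
$$F_v(y)-F_v(z^*)\le(1+\rho)\sum_{u\in N(v)}\min\{(y-f(u))_+,\,y-z^*\}\le1+\rho.$$
In both cases $F_v(f^+(v))\le F_v(z^*)+1+\rho$.

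Finally, in the definition of $\Phi(f^+)$, take $z=f(u)$ in the term of each vertex $u$. Since $g$ is symmetric,
$$\Phi(f^+)\le\sum_u\sum_{v\in N(u)}g(f^+(v),f(u))=\sum_vF_v(f^+(v))\le\Phi(f)+(1+\rho)n.$$
This is property 2. ∎

*Proof of Lemma 3.3.* Working upwards from the leaves of $T$, define
$$f_t=\sum_{t'\text{ a child of }t}f_{t'}^+,$$
where an empty sum is $0$. For $t\ne r$, let $f_t^+$ and $w_{t,v}$ be given by Lemma 6.1 applied to $f_t$. Put $f=f_r$.

By (6.1) and property 2, induction shows that $\Phi(f_t)$ is at most $(1+\rho)n$ times the number of edges below $t$. Together with the middle inequality of (6.1), this gives (A1).

Now let $T'$ and $\phi$ be as in (A2). All the functions are non-negative, so property 1 gives, for every $t\in V(T')$,
$$f_t(\phi(t))\ge\sum_{t'\text{ a child of }t\text{ in }T'}\Big(f_{t'}(\phi(t'))+w_{t',\phi(t)}(\phi(t'))\Big).$$
Summing over $t\in V(T')$ and cancelling the terms $f_t(\phi(t))$ with $t\ne r$ gives (A2). ∎

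## Appendix A. Proof of Proposition 1.6

Delete vertices of degree less than $d/4$, one at a time, for as long as possible. If $n'$ vertices remain, then the number of remaining edges is at least
$$\frac{nd}2-\frac{(n-n')d}4=\frac{(n+n')d}4.$$
This is positive and at least $n'd/2$, so the remaining graph is a $d$-host. It is also at least $nd/4$, which gives $n'\ge\sqrt{nd/2}\ge\sqrt n$. ∎
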